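\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{A short proof of recurrence for the frog model\\ on the 3,2-alternating tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place one sleeping particle at each non-root vertex of the tree whose generations have
alternately three and two children, and let an active particle start from the root. Active
particles perform simple random walks and wake the particles they meet. Rosenberg proved, with
computer assistance, that infinitely many particles reach the root almost surely. This paper
gives a short proof that can be checked by hand. It uses the excursions of the walks, which the
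earlier proof discards.
\end{abstract}

\section{Introduction}

In the frog model on a rooted graph, the root initially holds an active frog and every other
vertex holds a sleeping one. Active frogs perform independent simple random walks, and a sleeping
frog becomes active when its vertex is first visited. The model is called recurrent if, with
probability one, infinitely many frogs visit the root.

Hoffman, Johnson, and Junge \cite{HJJ1} proved that the model is recurrent on the binary tree and
transient on the $d$-ary tree for $d\geq5$. The cases $d=3,4$ are still listed as open in
\cite{AJ}. Their recurrence proof replaces each walk by a non-backtracking one and allows only one
frog to enter each subtree. This gives a recursion for the generating function of the number of
visits to the root. The recursion turns an upper bound by a Poisson generating function into a
bound of the same kind with a larger mean, and iterating shows that the number of visits is
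infinite.

Rosenberg \cite{R} extended this result to the 3,2-alternating tree $\T_{3,2}$, in which vertices
at even distance from the root $\varnothing$ have three children and the others have two. His
proof, the only earlier one known to us, also uses non-backtracking walks, but admits a second frog
into certain subtrees. The resulting operator spans two generations and improves the Poisson bound
only narrowly. The improvement is proved by a lengthy estimate for means of at least $15$, and the
mean is brought from $0$ to $15$ in $340$ steps checked by computer with interval arithmetic.

\medskip
\noindent
{\bf Statement and discussion of main result.} We give a new proof of Rosenberg's theorem.

\begin{theorem}\label{thm:main}
The frog model on $\T_{3,2}$ is recurrent.
\end{theorem}

The new ingredient is that a frog passing through a vertex may wake the frog at a neighboring
vertex during an excursion, before leaving in another direction. We use this for just two frogs at
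each vertex. Its only effect on the recursion is to multiply the unfavorable terms by a constant
smaller than one. That leaves enough room to treat one generation at a time and to bound each
unfavorable term by its maximum over all Poisson means. Two elementary inequalities
(Lemma \ref{lem:calc}) then replace both the estimate for large means and the computer calculation.

The recursion over subtrees, the comparison with Poisson generating functions, and the embedding in
a symmetric tree are ideas from \cite{HJJ1}. Without the constant just mentioned, our recursion
reduces, on Poisson generating functions, to the operator of \cite{HJJ1} at vertices with two
children and to the operator $\mathcal L$ of \cite{R} at vertices with three. The hitting
probabilities $\frac49$ and $\frac38$ also appear in \cite{R}. The interpretation of generating
function bounds by thinning is discussed in \cite{JJ}, and the excursions of a walk from its
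non-backtracking path are studied for a different purpose in \cite{HJJ2}. No result of these
papers is assumed below.

\section{Recurrence for $\T_{3,2}$}

\noindent
2.1. {\bf Walks and visitors.} Attach one more branch to the root of $\T_{3,2}$ so as to obtain the
tree $\widehat\T$ in which degrees alternate between $4$ and $3$. A \emph{walk} will mean a simple
random walk on $\widehat\T$. Walks are transient, since all degrees are at least $3$.

Let $v\in\T_{3,2}$ have $d$ children, and let $\T(v)$ consist of $v$ and its descendants. Removing
$v$ splits $\widehat\T$ into $d+1$ isomorphic branches, and a walk eventually stays in one of them.
The neighbor of $v$ in that branch is the \emph{direction} of the walk at $v$. The walk
\emph{escapes} $\T(v)$ if its direction at $v$ is the parent of $v$. A \emph{visitor} at $v$ is a
walk started at $v$ and conditioned never to hit the parent of $v$.

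\begin{lemma}\label{lem:walk}
Let $c$ be a child of $v$, and take all directions at $v$.
\begin{enumerate}
\item[(a)] Consider a walk started at $c$ or outside $\T(c)$, or a visitor at $v$. Given that its
direction is $c$, its \emph{tail}, meaning the part after its last visit to $v$ (the whole path if
there is no such visit), is a visitor at $c$ and is independent of the earlier part.
\item[(b)] A walk from $v$ has a uniformly distributed direction. Given that a walk started in
$\T(c)$ escapes $\T(c)$, its direction is uniform on the $d$ neighbors of $v$ other than $c$ and is
independent of its path up to the last visit to $\T(c)$.
\item[(c)] Given that its direction is a specified vertex other than $c$, a walk from $v$ hits $c$
with probability $\frac16$, and a visitor at $v$ hits $c$ with probability $\frac17$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a walk follows a given finite path ending with a step from $x$ to $x'$, and never returns to
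$x$. By the Markov property, the remainder is a walk from $x'$ conditioned to avoid $x$, whatever
the finite path was. Taking $(x,x')=(v,c)$ gives (a). Taking $(x,x')=(c,v)$ and using the symmetry
of the branches gives (b).

For (c), let $p$ and $q$ be the probabilities that a walk ever hits a specified neighbor of its
starting point, when that point has degree $3$ and $4$ respectively. Conditioning on the first step
gives $p=\frac13+\frac23pq$ and $q=\frac14+\frac34pq$. Transience excludes the solution $p=q=1$, so
$p=\frac49$ and $q=\frac38$. A walk from $v$ that hits $c$ but has another direction must go from
$v$ to $c$ and back, after which it starts afresh. The first conditional probability is therefore
$pq=\frac16$.

For a visitor the same argument gives $\rho f$, where $\rho$ is the probability that a walk from $v$
hits $c$ before the parent of $v$, and $f$ is the probability that a walk from $c$ hits $v$. Since
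$(d+1)\rho=1+(d-1)f\rho$, we have
\[
\rho f=\frac{f}{d+1-(d-1)f}.
\]
This equals $\frac17$ both for $(d,f)=(2,\frac38)$ and for $(d,f)=(3,\frac49)$.
\end{proof}

\medskip
\noindent
2.2. {\bf The frog model on a subtree.} Place a sleeping frog at each vertex of $\T(v)$ and nowhere
else, and give these frogs independent walks on $\widehat\T$. Call the frog at $v$ the
\emph{resident}. Start the process with an independent visitor at $v$, which acts as an additional
active frog and wakes the resident at once. Let $N_v$ be the number of woken frogs that escape
$\T(v)$. Let $M_v$ be the corresponding number when there is no visitor and the process is started
by waking the resident. When the same walks are used, the frogs counted by $M_v$ are among those
counted by $N_v$.

The laws of $N_v$ and $M_v$ depend only on the number $d$ of children of $v$. For $t\in(0,1]$,
\emph{mark} each frog whose walk escapes $\T(v)$ independently with probability $t$, and set
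\[
u_d(t)=\EE\big[(1-t)^{N_v}\big],\qquad h_d(t)=1-\EE\big[(1-t)^{M_v}\big].
\]
Thus $u_d(t)$ is the probability that no marked frog is woken in the process with a visitor, and
$h_d(t)$ is the probability that some marked frog is woken in the process without one.

\begin{prop}\label{prop:couple}
If $u_2(\frac12)=0$, then the frog model on $\T_{3,2}$ is recurrent.
\end{prop}

\begin{proof}
Generate the path of each sleeping frog on $\T_{3,2}$ from a walk on $\widehat\T$ by deleting the
excursions from $\varnothing$ into the added branch. If the walk enters that branch for good,
continue instead with an independent simple random walk on $\T_{3,2}$ from $\varnothing$. The result
is a simple random walk on $\T_{3,2}$ that visits every vertex of $\T_{3,2}$ visited by the original
walk.

After its last visit to $\varnothing$, the initially active frog is a visitor at some child $c$ of
$\varnothing$. With this visitor, every frog counted by $N_c$ is woken in the frog model on
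$\T_{3,2}$ and visits $\varnothing$. Since $c$ has two children, the hypothesis says that
$N_c=\infty$ almost surely.
\end{proof}

We will also need to know that the resident is reasonably effective without a visitor.

\begin{lemma}\label{lem:resident}
For all $t\in(0,1]$ we have $h_3(t)\geq\frac37\big(1-u_3(t)\big)$.
\end{lemma}

\begin{proof}
Take $v\neq\varnothing$ with three children. Let $r$ be the probability that a marked frog is woken
when the process is started by a visitor and the resident is removed. A chain of wakings from the
visitor to a marked frog either uses the resident or does not, so $1-u_3(t)\leq h_3(t)+r$. With
probability $\frac34$ the resident does not escape $\T(v)$, and then by Lemma \ref{lem:walk}(a) its
path contains a visitor at $v$, independent of the other frogs. Hence $h_3(t)\geq\frac34r$, and
$1-u_3(t)\leq\frac73h_3(t)$.
\end{proof}

\medskip
\noindent
2.3. {\bf The recursion.} The next proposition passes bounds from the children of a vertex to the
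vertex itself. The excursions are responsible for the factor $a$.

\begin{prop}\label{prop:rec}
Let $\{d,d'\}=\{2,3\}$, let $t\in(0,1]$, and put $\tau_j=(t+j)/d$ for $0\leq j<d$. Suppose that
$\lambda\geq0$ and $\kappa\in[0,1]$ satisfy
\[
u_{d'}(s)\leq e^{-\lambda s}\ \text{ for all }s\in(0,\tfrac23],\qquad
h_{d'}(\tau_0)\geq\kappa\big(1-e^{-\lambda\tau_0}\big).
\]
Put $a=1-\frac27\kappa$, $y=e^{-\lambda/d}$, and $w=y^t$, so that $e^{-\lambda\tau_j}=wy^j$. Define
\begin{align*}
(\pi_0,\pi_1)&=(w,\ 1-w)&&\text{if }d=2,\\
(\pi_0,\pi_1,\pi_2)&=\big(w^2,\ 2wy(1-w),\ 1-w^2-2wy(1-w)\big)&&\text{if }d=3.
\end{align*}
Then
\begin{align}
u_d(t)&\leq\Big(1-\frac{t}{d+1}\Big)\pi_0\,u_{d'}(\tau_0)
+a\sum_{j=1}^{d-1}\Big(1-\frac{t+j}{d+1}\Big)\pi_j\,u_{d'}(\tau_j),\label{eq:u}\\
1-h_d(t)&\leq\frac{1-t}{d+1}+\frac{d}{d+1}\sum_{j=0}^{d-1}\pi_j\,u_{d'}(\tau_j).\label{eq:h}
\end{align}
\end{prop}

\begin{proof}
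Let $v$ have $d$ children and consider the process on $\T(v)$ with a visitor. Directions are taken
at $v$, and marks refer to escape from $\T(v)$.

\smallskip
\noindent
\emph{Step 1: Giving each child a visitor.} Consider the visitor at $v$, the resident, and, for each
child $c$, the frogs of $\T(c)$ whose walks escape $\T(c)$. Whenever one of these has a child of $v$
as its direction, hide its tail. Reveal everything else about all the paths, including directions
and marks. In particular, the movements inside $\T(c)$ of the frogs of $\T(c)$ are revealed. By
Lemma \ref{lem:walk}(a), the hidden tails are conditionally independent visitors.

Initially the visitor at $v$ and the resident are known to be awake. Whenever a frog known to be
awake has a hidden tail starting at a child $c$ that has no visitor yet, assign that tail to $c$ as
its visitor and call $c$ \emph{entered}. (Make such choices in a fixed order.) Run the process on
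$\T(c)$ with this visitor. The frogs it wakes are now known to be awake. This procedure stops after
at most $d$ assignments, and we give any remaining children new independent visitors. Each tail is
chosen before it is looked at, so the $d$ visitors are independent of one another and of the
information first revealed.

Let $\mathcal M_c\subseteq\mathcal N_c$ be the sets of frogs counted by $M_c$ and $N_c$ with these
visitors. These pairs of sets, together with the directions and marks of their members, are
independent for different $c$. They are also independent of the mark of the resident and of the
revealed paths of the resident and the visitor at $v$. By construction:
\begin{itemize}
\item If $c$ is entered, then every frog in $\mathcal N_c$ is woken, and every child that is the
direction of such a frog is entered.
\item If the resident or the visitor at $v$ hits $c$, then every frog in $\mathcal M_c$ is woken.
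\end{itemize}
By Lemma \ref{lem:walk}(b), each member of $\mathcal N_c$ independently has probability $\tau_j$ of
being either marked or directed to one of $j$ specified siblings of $c$. The probability that no
member has this property is therefore $u_{d'}(\tau_j)$.

\smallskip
\noindent
\emph{Step 2: Ranking the siblings.} Condition on the direction $c_1$ of the visitor at $v$. The
child $c_1$ is entered. Give each of its $d-1$ siblings $c$ the highest of the following ranks that
applies:
\begin{itemize}
\item rank $3$ if $\mathcal M_c$ contains a marked frog;
\item rank $2$ if $\mathcal N_c$ contains a marked frog;
\item rank $1$ if $d=3$ and $\mathcal N_c$ contains a frog directed to the other sibling of $c_1$;
\item rank $0$ otherwise.
\end{itemize}
The ranks are independent. Since $\tau_0\leq\frac12$, and $\tau_1\leq\frac23$ when $d=3$, the
hypotheses give
\begin{equation}\label{eq:ranks}
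\PP(\text{rank}=3)\geq\kappa(1-w),\qquad
\PP(\text{rank}\geq2)\geq1-w,\qquad
\PP(\text{rank}\geq1)\geq1-wy\ \text{ if }d=3.
\end{equation}
Call a sibling \emph{useful} if it has rank at least $2$, or if it has rank $1$ and the other
sibling has rank at least $2$. If a useful sibling is entered, then a marked frog is woken. Let $J$
be the number of useful siblings.

\smallskip
\noindent
\emph{Step 3: Conditioning on the ranks.} If no marked frog is woken, then all of the following
occur.
\begin{enumerate}
\item[(i)] No frog in $\mathcal N_{c_1}$ is marked or directed to a useful sibling.
\item[(ii)] The resident is neither marked nor directed to a useful sibling.
\item[(iii)] If there are siblings of rank $3$, then neither the resident nor the visitor at $v$
hits the first of them.
\end{enumerate}
Given the ranks, (i) has probability $u_{d'}(\tau_J)$ and is independent of the pair of events (ii)
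and (iii). Event (ii) has probability $1-\frac{t+J}{d+1}$. A sibling of rank $3$ is useful, so on
(ii) it is the direction of neither the resident nor the visitor. When such a sibling exists,
Lemma \ref{lem:walk}(c) shows that (iii) has conditional probability
$\frac56\cdot\frac67=\frac57$ given (ii). Writing $I$ for the indicator that some rank equals $3$,
we obtain
\begin{equation}\label{eq:cond}
u_d(t)\leq\EE\Big[\Big(\frac57\Big)^{I}\Big(1-\frac{t+J}{d+1}\Big)u_{d'}(\tau_J)\Big].
\end{equation}

Both $I$ and $J$ are nondecreasing functions of the ranks, and $u_{d'}$ is nonincreasing. Hence
\eqref{eq:cond} remains true if the ranks are replaced by independent ones for which equality holds
throughout \eqref{eq:ranks}. For these ranks $\PP(J=j)=\pi_j$. Indeed, $J=0$ means that all ranks
are below $2$, and for $d=3$, $J=1$ means that one rank is at least $2$ and the other is $0$.
Moreover, $J$ does not distinguish rank $2$ from rank $3$, and a rank that is at least $2$ equals
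$3$ with probability $\kappa$. So for $j\geq1$ the conditional expectation of $(\frac57)^I$ given
$J=j$ is at most $1-\frac27\kappa=a$. This proves \eqref{eq:u}.

\smallskip
For \eqref{eq:h}, start with the resident alone. It escapes unmarked with probability
$\frac{1-t}{d+1}$, and its direction is a child with probability $\frac{d}{d+1}$. In the latter
case, call that child $c_1$ and repeat the argument using only event (i).
\end{proof}

\medskip
\noindent
2.4. {\bf Improving an exponential bound.} We compare $u_2$ and $u_3$ with $e^{-\lambda t}$, which
is the value of $\EE[(1-t)^X]$ for a Poisson variable $X$ of mean $\lambda$. The recursion is least
favorable near $t=1$, so we ask for slightly less there.

\begin{defn}
A function $u$ on $(0,1]$ \emph{has rate} $\lambda$ if
\[
u(t)\leq e^{-\lambda t}\ \text{ for }t\leq\tfrac23,\qquad
u(t)\leq1.1\,e^{-\lambda t}\ \text{ for all }t.
\]
\end{defn}

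\begin{prop}\label{prop:boot}
If $u_3$ has rate $\lambda\geq0$, then $u_2$ has rate $\lambda+0.085$ and $u_3$ has rate
$\lambda+0.001$.
\end{prop}

\noindent
The following lemma removes the dependence on $\lambda$ from the proof. Let $b(t)=0.77$ for
$t\leq\frac23$ and $b(t)=1$ for $t>\frac23$.

\begin{lemma}\label{lem:calc}
For all $y,t\in(0,1]$,
\begin{align}
(2-t)(y^{1-t}-y)&\leq b(t)\,t,\label{eq:c1}\\
(y^{2-t}-y^2)\big(3-t-(2-t)y\big)&\leq\tfrac25\,t.\label{eq:c2}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:c1} is clear for $t=1$. For $t<1$ its left side is largest at $y=(1-t)^{1/t}$,
where it equals $t\beta(t)$ with $\beta(t)=(2-t)(1-t)^{1/t-1}$. The function $\beta$ is increasing,
because
\[
(\log\beta)'(t)=-\frac{\log(1-t)}{t^2}-\frac1t-\frac1{2-t}
=\sum_{k\geq0}\Big(\frac1{k+2}-\frac1{2^{k+1}}\Big)t^k\geq0.
\]
Since $\beta(\frac23)=\frac{4}{3\sqrt3}<0.77$ and $\beta(t)\to1$ as $t\to1$, this gives
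\eqref{eq:c1}.

For \eqref{eq:c2}, put $\delta=(1-t)(1-y)$. Convexity of $\sinh$ on $[0,\infty)$ gives
$y^{-t/2}-y^{t/2}\leq t(y^{-1/2}-y^{1/2})$, and Bernoulli's inequality gives
$y^{(1-t)/2}\leq1-\frac\delta2$. Hence
\[
y^{2-t}-y^2\leq t\,y(1-y)\,y^{(1-t)/2}\leq t\,y(1-y)\Big(1-\frac\delta2\Big).
\]
The other factor in \eqref{eq:c2} equals $2-y+\delta$, and
\[
\Big(1-\frac\delta2\Big)(2-y+\delta)=2-y+\frac{\delta(y-\delta)}2\leq2-y+\frac{y^2}8.
\]
The left side of \eqref{eq:c2}, divided by $t$, is therefore at most
\[
y(1-y)(2-y)+\frac{y^3(1-y)}8\leq\frac2{3\sqrt3}+\frac18\cdot\frac{27}{256}<0.385+0.014<\frac25.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:boot}]
Put $\mu=\lambda+0.085$. We bound $u_2$, $h_2$, and $u_3$ in turn.

\medskip
\noindent
(i) \emph{The function $u_2$ has rate $\mu$.} By Lemma \ref{lem:resident}, Proposition
\ref{prop:rec} applies with $d=2$ and $\kappa=\frac37$, so that $a=\frac{43}{49}$. Here
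$w^2=e^{-\lambda t}$, $u_3(\tau_0)\leq w$, and $u_3(\tau_1)\leq1.1\,wy$. Dividing \eqref{eq:u} by
$w^2$, and then using \eqref{eq:c1} and $1.1a<0.966$, gives
\[
e^{\lambda t}u_2(t)\leq1-\frac t3+\frac{1.1a}{3}(2-t)(y^{1-t}-y)
\leq1-\frac t3\big(1-0.966\,b(t)\big).
\]
For $t\leq\frac23$ we have $0.966\,b(t)<0.745$, so the right side is at most
$1-0.085t\leq e^{-0.085t}$. For every $t$ it is at most $1\leq1.1\,e^{-0.085t}$.

\medskip
\noindent
(ii) \emph{For $t\leq\frac13$ we have $h_2(t)\geq\frac23(1-e^{-\mu t})$.} Keep the notation of (i).
Now $\tau_1\leq\frac23$, so $u_3(\tau_1)\leq wy$. Also
$(1-w)wy\leq\frac{\lambda t}2e^{-\lambda/2}\leq\frac te$. Thus \eqref{eq:h} gives
\[
h_2(t)\geq1-\frac{1-t}3-\frac23\Big(e^{-\lambda t}+\frac te\Big)
=\frac23\Big(1-e^{-\lambda t}+\Big(\frac12-\frac1e\Big)t\Big).
\]
The claim follows because $e^{-\lambda t}-e^{-\mu t}\leq0.085t\leq(\frac12-\frac1e)t$.

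\medskip
\noindent
(iii) \emph{The function $u_3$ has rate $\mu-0.084$.} For $d=3$ we have $\tau_0\leq\frac13$. So by
(i) and (ii), Proposition \ref{prop:rec} applies with $\mu$ in place of $\lambda$ and with
$\kappa=\frac23$, which gives $a=\frac{17}{21}$. Now $y=e^{-\mu/3}$ and $w^3=e^{-\mu t}$, while
\[
u_2(\tau_0)\leq w,\qquad u_2(\tau_1)\leq wy,\qquad u_2(\tau_2)\leq1.1\,wy^2.
\]
Dividing \eqref{eq:u} by $w^3$ and collecting the two terms that contain $2wy(1-w)$, we get
\[
e^{\mu t}u_3(t)\leq1-\frac t4+\frac{17}{21}\Big[\frac{1.1}4(2-t)(y^{2-2t}-y^2)
+\frac12(y^{2-t}-y^2)\big(3-t-1.1(2-t)y\big)\Big].
\]
Apply \eqref{eq:c1}, with $y^2$ in place of $y$, to the first term in brackets. The second term
only increases if $1.1$ is replaced by $1$, and then \eqref{eq:c2} applies. The result is
\[
e^{\mu t}u_3(t)\leq1-\frac t4+\frac{17}{21}\big(0.275\,b(t)+0.2\big)t.
\]
For $t\leq\frac23$ the last coefficient is $\frac{17}{21}\cdot0.41175<0.334$, so the right side is
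at most $e^{0.084t}$. For every $t$ the coefficient is at most $\frac{17}{21}\cdot0.475<0.385$, so
the right side is at most $e^{0.135t}\leq1.1\,e^{0.084t}$. Since $\mu-0.084=\lambda+0.001$, the
proposition follows.
\end{proof}

\medskip
\noindent
2.5. {\bf Completing the proof.} It remains to iterate.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $u_3\leq1$, the function $u_3$ has rate $0$. By Proposition \ref{prop:boot} and induction,
$u_3$ has rate $n/1000$ and $u_2$ has rate $n/1000+0.085$ for every $n\geq0$. Letting $n\to\infty$
gives $u_2(\frac12)=0$, and Proposition \ref{prop:couple} shows that the frog model on $\T_{3,2}$ is
recurrent.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AJ} S. Ahmed and M. Junge, The frog model with death revisited, arXiv:2510.18792 (2025).

\bibitem{HJJ1} C. Hoffman, T. Johnson, and M. Junge, Recurrence and transience for the frog model
on trees, \emph{Ann. Probab.} 45 (2017), 2826--2854.

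\bibitem{HJJ2} C. Hoffman, T. Johnson, and M. Junge, Infection spread for the frog model on trees,
\emph{Electron. J. Probab.} 24 (2019); arXiv:1710.05884.

\bibitem{JJ} T. Johnson and M. Junge, Stochastic orders and the frog model,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018); arXiv:1602.04411.

\bibitem{R} J. Rosenberg, Recurrence of the frog model on the 3,2-alternating tree,
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 15 (2018), 811--836; arXiv:1701.02813.

\end{thebibliography}

\end{document}
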